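\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\bz}{\bar z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\title[Moving poles and hypermaps]{Moving poles and topological recursion for hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dunin-Barkowski, Orantin, Popolitov and Shadrin that the generating functions of bi-colored maps, or hypermaps, satisfy topological recursion. The combinatorial input consists of pruning trees and removing one bigon. The analytic input is the remark that a pole which moves with a parameter survives differentiation in that parameter.
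\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the count of \emph{bi-colored maps}, that is, of the ways to assemble a closed oriented surface from black and white polygons so that every edge separates the two colors. The same numbers count hypermaps, dessins d'enfants, and covers of the sphere branched over three points.

Record the perimeters of the black polygons by variables $x_1,\dots,x_n$, and give weight $t_k$ to each white $k$-gon, $k\le a$. Dunin-Barkowski, Orantin, Popolitov and Shadrin \cite{DOPS} proved that the resulting generating functions obey the topological recursion of \cite{EO} on the curve $x=1/y+\sum_k t_ky^{k-1}$. The case in which all white polygons have the same perimeter had been conjectured by Do and Manescu \cite{DM}. Our aim is a short proof of this theorem that relies on no outside result.

The proofs known to us use a good deal of machinery. The paper \cite{DOPS} derives the loop equations of the two-matrix model by means of maps with mixed boundary conditions, and then refers to \cite{CEO} for their solution; see also \cite[Chapter 8]{Eynard}. That solution needs a uniqueness theorem and an ansatz involving all $a$ sheets of the curve. The later proofs \cite{ACEH,BDKS} cover general weighted Hurwitz numbers, and pass through Schur functions and the fermionic formalism for KP tau functions. One can also make the recursion explicit by the $x$--$y$ swap formula \cite{ABDKS}, which is itself a substantial theorem. Direct arguments are available for some neighboring problems. If white polygons are counted regardless of their perimeters, the curve has two sheets and the Virasoro constraints suffice \cite{KZ}. Ordinary maps, loop models and stuffed maps have recently been treated bijectively \cite{BGM}.

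We proceed by varying the weight $s=t_2$ of white bigons. Pruning shows that the generating functions are rational. Removing a bigon gives an equation for their $s$-derivative, and this equation is quadratic whatever $a$ is. All the finite poles that have to be excluded move with $s$, so it is enough to exclude them from the $s$-derivative, where induction applies. We use this remark twice. It first confines the poles to the zeros of $dx$. It then shows that the difference between a generating function and its value predicted by the recursion has no poles there either.

Several of the ingredients are not new. Reducing a map to one of finitely many schemes is a standard method \cite{CMS}; see \cite{DN} for pruning in the context of topological recursion. The weights it produces here are close to those of the generalised Kontsevich graphs of \cite{BCEG}. The removal of a bigon is a form of Tutte's edge deletion in arbitrary genus \cite{WL}, and it leads to the Burgers-type equations familiar from Dyson's Brownian motion \cite{Dyson}. The passage from linear and quadratic loop equations to the residue formula is that of \cite{BEO}. The closest arguments are those deducing the recursion from a cut-and-join equation \cite{EMS,DKPS,DK}. In them the position of the poles and the linear loop equation are supplied by a separate polynomiality theorem, or are assumed. What we believe to be new is that the motion of the poles yields both, together with the quadratic loop equation.

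\subsection{Organization of the paper}
Section~\ref{sec:def} fixes the notation and states the theorem. Section~\ref{sec:comb} contains the two combinatorial steps. Section~\ref{sec:loop} studies the poles and completes the proof. Section~\ref{sec:qc}, which is independent of that proof, recovers the quantum curve of \cite{DOPS} in a few lines.

\section{Hypermaps and topological recursion}\label{sec:def}

\subsection{Definitions}

\begin{definition}
A \emph{bi-colored map} of type $(g,n)$ is a connected closed oriented surface of genus $g$ glued from white polygons and from $n$ numbered black polygons, each edge being a side of one polygon of either color. Isomorphisms preserve the orientation, the colors and the numbering.
\end{definition}

Such a map with $d$ edges is the same thing as a hypermap, that is, a transitive triple of permutations in $S_d$ with $\sigma_0\sigma_1\sigma_\infty=1$, taken up to conjugation. The cycles of $\sigma_0$, $\sigma_1$ and $\sigma_\infty$ are the vertices, the (numbered) black polygons and the white polygons.

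\subsection{Generating functions}
Fix $t_1,\dots,t_a$ and put $t_k=0$ for $k>a$. For a map $M$, let $t(M)$ be the product of the weights $t_k$ of its white $k$-gons, and let $b_1,\dots,b_n\ge1$ be the perimeters of its black polygons. With $\p_i=\p/\p x_i$, set
\[
F_{g,n}=\sum_{M\text{ of type }(g,n)}\frac{t(M)}{|\Aut M|}\prod_{i=1}^n x_i^{-b_i},
\qquad
\Omega_{g,n}=(-1)^n\p_1\cdots\p_nF_{g,n}+\frac{\delta_{g,0}\delta_{n,1}}{x_1}.
\]
Apart from the term $1/x_1$, this is the series $\Omega^{(a)}_{g,n}$ of \cite[Lemma 3.2]{DOPS}. The coefficient $C_g(b_1,\dots,b_n)$ of $\prod x_i^{-b_i-1}$ in $\Omega_{g,n}$ counts maps with a marked side in each black polygon. The extra term $C_0(0)=1$ stands for the sphere with one vertex, which we regard as a black $0$-gon.

\subsection{The spectral curve}
We parametrize the curve $y\,(\sum_k t_ky^{k-1}-x)+1=0$ by
\[
y=z,\qquad x(z)=\frac1z+v(z),\qquad v(z)=\sum_{k=1}^a t_kz^{k-1}.
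\]
Near a simple zero $\alpha$ of $dx$, let $z\mapsto\bz$ be the nontrivial involution with $x(\bz)=x(z)$. Substitute $x_i=x(z_i)$, with $z_i$ near $0$, and put
\[
W_{g,n}=\Omega_{g,n}+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2},
\qquad
\om_{g,n}=W_{g,n}\,dx_1\cdots dx_n .
\]

\begin{theorem}[{\cite[Theorem 3.8]{DOPS}}]\label{thm:main}
Let $t_1,\dots,t_a\in\mathbb C$ be such that the zeros of $dx$ are simple. Then the $\om_{g,n}$ are rational in $z_1,\dots,z_n$, and
\begin{equation}\label{eq:unstable}
\om_{0,1}=y\,dx,\qquad \om_{0,2}=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\end{equation}
For $2g-2+n>0$ and $I=\{z_2,\dots,z_n\}$,
\begin{equation}\label{eq:TR}
\om_{g,n}(z_1,I)=\frac12\sum_{dx(\alpha)=0}\Res_{z=\alpha}
\frac{\int_z^{\bz}\om_{0,2}(\,\cdot\,,z_1)}{\om_{0,1}(\bz)-\om_{0,1}(z)}\,R_{g,n}(z,I),
\end{equation}
where, omitting the two products that contain $\om_{0,1}$,
\[
R_{g,n}(z,I)=\om_{g-1,n+1}(z,\bz,I)+
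\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}^{\text{no }\om_{0,1}}
\om_{g_1,|I_1|+1}(z,I_1)\,\om_{g_2,|I_2|+1}(\bz,I_2).
\]
\end{theorem}

\begin{remark}
The hypothesis only ensures that \eqref{eq:TR} makes sense. It holds for generic $t_k$, so the theorem is also valid when the $t_k$ are indeterminates. It holds as well for the curve $x=1/z+z^{a-1}$ of \cite{DM}.
\end{remark}

If $v$ is constant, only maps of type $(0,1)$ have nonzero weight, $x$ is a global coordinate, and the theorem is trivial. So we may assume that $a\ge2$ and $t_a\ne0$.

\section{Combinatorics of bi-colored maps}\label{sec:comb}

\subsection{Pruning}
Write $v[z_1,\dots,z_r]=\sum_{k\ge r}t_k\,h_{k-r}(z_1,\dots,z_r)$, where $h_m$ is the sum of all monomials of degree $m$; these are the divided differences of $v$. Put
\begin{equation}\label{eq:Delta}
\Delta_{ij}=1-z_iz_j\,v[z_i,z_j]=-z_iz_j\,\frac{x_i-x_j}{z_i-z_j},
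\qquad\text{so that}\quad \Delta_{ii}=-z_i^2\,x'(z_i).
\end{equation}

\begin{lemma}\label{lem:prune}
Formulas \eqref{eq:unstable} hold. If $2g-2+n>0$, then $F_{g,n}$ is a polynomial in the $t_k$, the $z_i$ and the $1/\Delta_{ij}$, and it stays bounded as $z_1\to\infty$ with $z_2,\dots,z_n$ fixed and generic.
\end{lemma}

\begin{proof}
Call the vertices of a map \emph{gray}. Place a white vertex in each white polygon, join it to the corners of that polygon, and erase the old edges. This is the usual bijection with bipartite ribbon graphs with $n$ numbered faces. A white vertex of valency $k$ now has weight $t_k$, and a gray corner in face $i$ has weight $1/x_i$.

The series $\Omega_{0,1}$ counts trees rooted at a gray corner, with one extra factor $1/x_1$. Decomposing a tree at a root of valency $r$ gives
$\Omega_{0,1}=\sum_{r\ge0}x_1^{-r-1}v(\Omega_{0,1})^r$. Thus $x(\Omega_{0,1})=x_1$, that is, $\Omega_{0,1}=z_1$.

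For any other type, deleting leaves repeatedly produces a \emph{core} with all valencies at least $2$. The graph is recovered by grafting one rooted tree into each gray corner of the core, and attaching a sequence of rooted trees, by new edges, in each white corner. By the orbit--stabilizer formula, $F_{g,n}$ is therefore a sum over cores, counted with the factor $1/|\Aut|$, in which a vertex whose corners lie in the faces $i_1,\dots,i_r$ has weight
\begin{equation}\label{eq:vertex}
z_{i_1}\cdots z_{i_r}\ \text{ if it is gray},\qquad v[z_{i_1},\dots,z_{i_r}]\ \text{ if it is white}.
\end{equation}
In particular, the bivalent vertices between faces $i$ and $j$ have weights $p=z_iz_j$ and $q=v[z_i,z_j]$, and $1-pq=\Delta_{ij}$. The cores of type $(0,2)$ are cycles, so $F_{0,2}=\sum_{m\ge1}(pq)^m/m=-\log\Delta_{12}$. With \eqref{eq:Delta}, this gives the formula for $\om_{0,2}$.

Let $2g-2+n>0$. Erasing the bivalent vertices of a core leaves a ribbon graph with gray and white vertices of valency at least $3$, not necessarily bipartite. There are finitely many of these, since they have at most $3(2g-2+n)$ edges. So $F_{g,n}$ is a finite sum over them, with vertex weights \eqref{eq:vertex}. Summing over the erased alternating chains gives an edge the weight
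\[
\frac{q}{1-pq},\qquad \frac{1}{1-pq}\qquad\text{or}\qquad \frac{p}{1-pq}
\]
according as it has two, one or no gray ends. This proves the polynomiality.

Finally, let $z_1\to\infty$. On an edge with $c\ge1$ sides in face $1$, the weights $p$ and $q$ have exact orders $z_1^c$ and $z_1^{a-2}$. Up to a constant, the weight of this edge is thus bounded by a factor $|z_1|^{-c/2}$ for each gray end times a factor $|z_1|^{-(a-2)/2}$ for each white end. Assign these factors to the vertices. A gray vertex with $r$ corners in face $1$ has weight $O(z_1^r)$ and receives $|z_1|^{-r}$. A white vertex on face $1$ has weight $O(z_1^{a-3})$ and receives at least two factors $|z_1|^{-(a-2)/2}$. Hence each term is bounded.
\end{proof}

\subsection{The cut-and-join equation}
From now on $s=t_2$ varies and the other $t_k$ are fixed. We write $\p_s$ for the $s$-derivative at fixed $z_i$, and a dot for the $s$-derivative at fixed $x_i$. Since $\p_sx(z)=z$, we have $\dot f=\p_sf-\sum_iz_i\p_if$, and therefore
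\begin{equation}\label{eq:transport}
\p_s\Bigl(f\prod_ix'(z_i)\Bigr)=\Bigl(\dot f+\sum_i\p_i(z_if)\Bigr)\prod_ix'(z_i).
\end{equation}

For disjoint finite sets $K$ and $I$ of variables, put
\[
W(I)=\sum_{g\ge0}\hbar^{2g-2+|I|}\,W_{g,|I|}(I),\qquad
W(K;I)=\sum_\pi\prod_{B\in\pi}W(B),
\]
where $\pi$ runs over the partitions of $K\sqcup I$ all of whose blocks meet $K$. Thus $W(z;I)=W(z,I)$ and
\begin{equation}\label{eq:add}
W(K,w;I)=W(K;w,I)+\sum_{I_1\sqcup I_2=I}W(K;I_1)\,W(w,I_2).
\end{equation}
Define $\Omega(I)$ and $\Omega(K;I)$ in the same way. For a function $G$ of an auxiliary point $w$, let
\[
\nabla_zG=\Res_{w=z}\frac{G(w)\,dx(w)}{(x(w)-x(z))^2}.
\]
This is $dG/dx$ at $z$ if $G$ is holomorphic there, and it is zero for $G=(x(w)-x(z))^{-2}$.

\begin{lemma}\label{lem:cj}
For $I=\{z_1,\dots,z_n\}$,
\begin{equation}\label{eq:cj}
\dot W(I)=-\hbar\sum_{i=1}^n\nabla_{z_i}W(z_i,w;I\setminus z_i).
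\end{equation}
\end{lemma}

\begin{proof}
Differentiating $C_g$ in $s$ distinguishes a white bigon and removes its weight. If the bigon lies between two black polygons $i\ne j$, merge the three into one black $(b_i+b_j-2)$-gon. If both of its sides lie on polygon $i$, it forms an annulus with that polygon. Replace the annulus by two black polygons, of perimeters $k+l=b_i-2$; this either lowers the genus or disconnects the surface. In both cases mark the new polygons at the sides following the bigon. The operation is reversible once we know where the old marks were. Hence, with dots for the unchanged perimeters,
\begin{multline*}
\frac{\p}{\p s}C_g(b_1,\dots,b_n)=\sum_{i<j}b_ib_j\,C_g(b_i+b_j-2,\dots)\\
+\sum_i\frac{b_i}2\sum_{k+l=b_i-2}\Bigl(C_{g-1}(k,l,\dots)+\sum C_{g_1}(k,\dots)\,C_{g_2}(l,\dots)\Bigr).
\end{multline*}
Here $k,l\ge0$, the last sum distributes the genus and the other polygons, and the factor $\frac12$ removes the ordering of the two sides of the bigon.

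Multiply by $\prod x_i^{-b_i-1}$ and sum. The term of the pair $i<j$ becomes
\[
\hbar\,\p_i\p_j\frac{\Omega(I\setminus z_i)-\Omega(I\setminus z_j)}{x_i-x_j}
=-\hbar\,\p_i\frac{\Omega(I\setminus z_j)}{(x_i-x_j)^2}-\hbar\,\p_j\frac{\Omega(I\setminus z_i)}{(x_i-x_j)^2},
\]
so that
\[
\dot\Omega(I)=-\hbar\sum_i\p_i\Bigl(\frac12\,\Omega(z_i,z_i;I\setminus z_i)+\sum_{j\ne i}\frac{\Omega(I\setminus z_j)}{(x_i-x_j)^2}\Bigr).
\]
By Lemma~\ref{lem:prune} this is an identity of rational functions at each order in $\hbar$. Substituting $W_{0,2}=\Omega_{0,2}+(x_1-x_2)^{-2}$ into \eqref{eq:cj} gives the same identity, up to two extra terms. For $n=1$ there is $\nabla_{z_1}(x(w)-x_1)^{-2}$, which is zero. For $n=3$ there is $\sum_i\p_i\prod_{j\ne i}(x_i-x_j)^{-2}$, which is the sum of all residues of $\prod_j(\xi-x_j)^{-2}d\xi$ and so is zero too.
\end{proof}

We shall need the same equation for $W(K;I)$. For a family of symmetric functions $A(I)$, put
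\[
(\mathcal SA)(I)=\sum_{z_j\in I}\p_j\Bigl(\frac12A(z_j,z_j,I\setminus z_j)+\sum_{I_1\sqcup I_2=I\setminus z_j}A(z_j,I_1)\,W(z_j,I_2)\Bigr).
\]

\begin{corollary}\label{cor:cj}
The family $A(I)=W(K;I)$ satisfies
\begin{equation}\label{eq:cjK}
\dot A(I)=-\hbar\sum_{z\in K}\nabla_zW(K,w;I)-\hbar\,(\mathcal SA)(I).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:cj} and the Leibniz rule, the term of a partition is differentiated as follows. Choose a point $z$ and add $w$ to its block. Either keep this block, or split it in two so as to separate $z$ from $w$. Then apply $-\hbar\nabla_z$. For a given $z$, the old partition is recovered by merging the blocks of $z$ and $w$ and erasing $w$.

If $z\in K$, we obtain exactly the partitions whose blocks all meet $K\cup\{w\}$. If $z=z_j\in I$, we obtain those whose blocks all meet $K$, and those in which a single block misses $K$ and contains exactly one of $z_j,w$. Their sum is symmetric in $z_j$ and $w$. It is holomorphic at $w=z_j$, because $\{z_j,w\}$ is never a block. So $\nabla_{z_j}$ acts on it as half the derivative along the diagonal, which gives $\mathcal SA$.
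\end{proof}

\section{Moving poles and loop equations}\label{sec:loop}

\subsection{Position of the poles}

\begin{lemma}\label{lem:move}
Let $f$ be a meromorphic function of $s,z_1,\dots,z_n$ on an open set, and let $i,j$ be indices, possibly equal. If $\p_sf$ has no pole along $\Delta_{ij}=0$, then neither has $f$.
\end{lemma}

\begin{proof}
The derivative $\p_s\Delta_{ij}=-z_iz_j$ does not vanish where $\Delta_{ij}=0$. So $\p_s$ turns a pole of order $k\ge1$ along this hypersurface into a pole of order $k+1$.
\end{proof}

\begin{corollary}\label{cor:poles}
For $2g-2+n>0$, the function $f=\om_{g,n}/dz_1\cdots dz_n$ is a polynomial in $s$, the $z_i$ and the $1/\Delta_{ii}$. As a form in $z_1\in\mathbb P^1$, $\om_{g,n}$ has poles only at the zeros of $dx$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:prune} there is no pole at $z_1=\infty$, and it remains to exclude poles along $\Delta_{ij}=0$ for $i\ne j$. In the formula for $\dot W_{g,n}$ given by \eqref{eq:cj}, the terms containing $W_{0,1}$ add up to $-\sum_i\p_i(z_iW_{g,n})$. By \eqref{eq:transport}, $\p_sf$ equals $\prod x'(z_i)$ times the other terms, which involve only smaller values of $2g-2+n$. By induction and \eqref{eq:unstable}, their denominators are products of factors $z_k$, $z_k-z_l$ and $\Delta_{kk}$. Now apply Lemma~\ref{lem:move}.
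\end{proof}

\subsection{Loop equations}
Let $z$ be near a simple zero $\alpha$ of $dx$. Both $\alpha$ and the involution depend holomorphically on $s$. Write $\p=d/dx$ for the derivative in $x=x(z)$, and let a bar denote the substitution $z\mapsto\bz$. The bar commutes with $\p$ and with the dot. Put
\[
L(I)=W(z,I)+W(\bz,I),\qquad P(I)=\hbar\,W(z,\bz;I),\qquad \Phi=\frac{zL-P}{z-\bz}.
\]
The substitution in $P$ is allowed by Corollary~\ref{cor:poles}. Both $L$ and $P$ are invariant under the involution, and
\begin{equation}\label{eq:LP}
L=\Phi+\bar\Phi,\qquad P=\bz\,\Phi+z\,\bar\Phi .
\end{equation}
A subscript $\chi$ denotes the coefficient of $\hbar^\chi$. The lowest coefficients of $L$ and $P$ have $\chi=-1$. They vanish unless $I=\emptyset$, in which case they are
\[
e_1=z+\bz,\qquad e_2=z\bz .
\]

Call a meromorphic function of $s$, $z$ and $I$ \emph{regular} if it has no pole along $z=\alpha$. An invariant regular function is holomorphic in $x$, so its derivative $\p$ is regular too. By Corollary~\ref{cor:poles} and \eqref{eq:unstable}, the only other poles of $L_\chi$ and $P_\chi$ are at $z_j\in\{z,\bz\}$ and at $x'(z_j)=0$. So if they are regular, they are holomorphic at $z=\alpha$ for all noncritical values of the $z_j$, distinct or not.

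\begin{proposition}\label{prop:loop}
For all $\chi$ and $I$, the functions $L_\chi(I)$, $P_\chi(I)$ and $x'(z)\,\Phi_\chi(I)$ are regular.
\end{proposition}

The assertions about $L$ and $P$ are the linear and quadratic loop equations.

\begin{proof}
\emph{Step 1: a closed system for $L$ and $P$.} For $A=L$ or $P$, set
\[
(\mathcal CA)(I)=(\nabla_z+\nabla_{\bz})A(w,I)+\sum_{I_1\sqcup I_2=I}A(I_1)\,\p L(I_2)+(\mathcal SA)(I).
\]
Then
\begin{equation}\label{eq:system}
\dot L=\p P-\hbar\,\mathcal CL,\qquad \dot P=-\hbar\,\mathcal CP .
\end{equation}
Indeed, the second equation is \eqref{eq:cjK} for $K=\{z,\bz\}$, expanded by \eqref{eq:add}, since $(\nabla_z+\nabla_{\bz})W(w,I_2)=\p L(I_2)$. For the first, add the equations \eqref{eq:cjK} for $K=\{z\}$ and $K=\{\bz\}$. The terms of $\hbar\,\mathcal CL$ that do not arise in this way are $\hbar\nabla_{\bz}W(z,w;I)+\hbar\nabla_zW(\bz,w;I)=\p P(I)$.

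\smallskip
\emph{Step 2: the system modulo regular terms.} We use induction on $\chi$. The case $\chi=-1$ is clear, since $x'(z)$ and $z-\bz$ both have a simple zero at $\alpha$. Let $\chi\ge0$.

We first show that $(\nabla_z+\nabla_{\bz})A_{\chi-1}(w,I)$ is regular. It is the sum of the residues at $w=z$ and $w=\bz$ of the form
\[
\theta=\frac{A_{\chi-1}(w,I)\,dx(w)}{(x(w)-x(z))^2},
\]
whose only other possible pole near $\alpha$ is $w=\alpha$. In each term of $A_{\chi-1}(w,I)$, the point $w$ occurs in a single factor $W_{\chi'}(w,J)$, with $\chi'<\chi$ and $J\subset I\cup\{z,\bz\}$. By induction, $W_{\chi'}(w,J)+W_{\chi'}(\bar w,J)$ is holomorphic at $w=\alpha$ when $z\ne\alpha$. A residue at $\alpha$ is unchanged by $w\mapsto\bar w$, so $\Res_{w=\alpha}\theta=0$. Our sum is therefore $\frac1{2\pi i}\oint\theta$, taken over a fixed small circle about $\alpha$, and this integral is holomorphic at $z=\alpha$.

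Now take the coefficient of $\hbar^\chi$ in \eqref{eq:system}. By induction, the other terms of $\hbar\,\mathcal CA$ are regular unless they contain $L_\chi$ or $P_\chi$. In that case the second factor has index $-1$, so it is $\p e_1$, or $A_{-1}(\emptyset)$, or $W_{0,1}(z_j)=z_j$. Put $Df=\dot f+\sum_{z_j\in I}\p_j(z_jf)$. Omitting the argument $I$, we conclude that
\begin{equation}\label{eq:lin}
r_1=DL_\chi+\p(e_1L_\chi-P_\chi)\qquad\text{and}\qquad r_2=DP_\chi+P_\chi\,\p e_1+e_2\,\p L_\chi
\end{equation}
are regular.

\smallskip
\emph{Step 3: the pole moves.} Let $T=D\Phi_\chi+\p(z\Phi_\chi)$. Insert \eqref{eq:LP} into \eqref{eq:lin}, and use $e_1L-P=z\Phi+\bz\bar\Phi$, $\dot z=-z\,\p z$ and $\dot{\bz}=-\bz\,\p\bz$. This gives
\[
r_1=T+\bar T,\qquad r_2=\bz\,T+z\,\bar T .
\]
Hence, by \eqref{eq:transport},
\[
\p_s\Bigl(\Phi_\chi\,x'(z)\prod_jx'(z_j)\Bigr)=T\,x'(z)\prod_jx'(z_j)
=(zr_1-r_2)\,\frac{x'(z)}{z-\bz}\,\prod_jx'(z_j),
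\]
which is regular. By Lemma~\ref{lem:move}, applied to the hypersurface $z^2x'(z)=0$, the function $x'(z)\Phi_\chi$ is regular. By \eqref{eq:LP}, $L_\chi$ and $P_\chi$ then have at most simple poles at $z=\alpha$. Being invariant under the involution, they have none.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Rationality and \eqref{eq:unstable} were proved in Lemma~\ref{lem:prune}. Let $\chi=2g-2+n>0$ and $I=\{z_2,\dots,z_n\}$. The terms of $P_\chi(I)$ that contain $W_{0,1}$ are $\bz\,W_{g,n}(z,I)+z\,W_{g,n}(\bz,I)$, and the others make up $R_{g,n}$. Therefore
\[
\Phi_\chi(I)\,dx\,dx_2\cdots dx_n=\om_{g,n}(z,I)-\eta,\qquad \eta=\frac{R_{g,n}(z,I)}{(z-\bz)\,dx}.
\]
By Proposition~\ref{prop:loop}, $\eta$ and $\om_{g,n}(z,I)$ have the same principal part at $\alpha$. Moreover $\bar\eta=-\eta$. So the right-hand side of \eqref{eq:TR} equals
\begin{align*}
\frac12\sum_\alpha\Res_{z=\alpha}\Bigl(\frac{dz_1}{z_1-z}-\frac{dz_1}{z_1-\bz}\Bigr)\eta
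&=\sum_\alpha\Res_{z=\alpha}\frac{dz_1}{z_1-z}\,\eta\\
&=\sum_\alpha\Res_{z=\alpha}\frac{dz_1}{z_1-z}\,\om_{g,n}(z,I).
\end{align*}
By Corollary~\ref{cor:poles}, the only other pole of the last form on $\mathbb P^1$ is $z=z_1$. By the residue theorem, the sum is $\om_{g,n}(z_1,I)$. \qed

\begin{example}
Let $a=2$. In type $(1,1)$ two graphs contribute to Lemma~\ref{lem:prune}, and $F_{1,1}=u^2/4+u^3/6$ with $u=sz^2/(1-sz^2)$. Thus $\om_{1,1}=-dF_{1,1}=-s^2z^3\,dz/(1-sz^2)^4$. Here $\bz=1/(sz)$, and $\eta=\om_{0,2}(z,\bz)/((z-\bz)\,dx)$ is this same form.
\end{example}

\section{The quantum curve}\label{sec:qc}

For completeness we recover the other theorem proved in \cite{DOPS}. The computation is of a standard kind, cf.~\cite{DM}, and we claim no novelty for it. The wave function is
\[
Z=x^{1/\hbar}\exp\sum_{g\ge0,\,n\ge1}\frac{(-\hbar)^{2g-2+n}}{n!}\,F_{g,n}(x,\dots,x).
\]

\begin{theorem}[{\cite[Theorem 5.1]{DOPS}}]
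With $\hat y=\hbar\,d/dx$, one has $\bigl(1-x\hat y+\sum_kt_k\hat y^k\bigr)Z=0$.
\end{theorem}

\begin{proof}
Let $c(\sigma)$ be the number of cycles of $\sigma$, so that $2g-2+n=d-c(\sigma_0)-c(\sigma_\infty)$. The exponential counts all pairs $(\sigma_0,\sigma_\infty)\in S_d^2$, transitive or not, with the factor $1/d!$. The two summations are then independent. Put $V(y)=\sum_kt_ky^k/k$. The sum over $\sigma_\infty$, divided by $d!$, is the coefficient of $y^d$ in $e^{-V(y)/\hbar}$. The remaining factor is
\[
x^{1/\hbar-d}\sum_{\sigma_0\in S_d}(-\hbar)^{d-c(\sigma_0)}=x^{1/\hbar-d}\prod_{k=0}^{d-1}(1-k\hbar)=\hat y^d\,x^{1/\hbar}.
\]
Hence $Z=e^{-V(\hat y)/\hbar}x^{1/\hbar}$. Now apply $e^{-V(\hat y)/\hbar}$ to the identity $(1-x\hat y)\,x^{1/\hbar}=0$, and use $e^{-V(\hat y)/\hbar}\,x=(x-v(\hat y))\,e^{-V(\hat y)/\hbar}$.
\end{proof}

\end{document}
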